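\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cR{\mathcal{R}}
\def\scH{\mathscr{H}}
\def\one{\mathbf{1}_I}

\title{A short proof of the classification of\\ commutative parabolic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abramenko, Parkinson and Van Maldeghem determined the finite parabolic subgroups $W_I$ of a Coxeter group $W$ whose parabolic Hecke algebra is commutative. We prove their theorem without tables of reduced words. For infinite $W$ no case analysis is needed: commutativity yields a finite covering of $W$ by cosets of centralisers, and this forces $W$ to be affine and $W_I$ to be special. For finite $W$, noncommutativity is detected by polynomials, of degree at most three in the exceptional types. The proof applies to all parameters $\tau_s>0$, where the original one requires $\tau_s\geq1$.
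\end{abstract}

\section*{Introduction}

A parabolic subgroup $P_I$ of a finite group $G$ of Lie type gives a Gelfand pair $(G,P_I)$ when convolution of $P_I$ bi-invariant functions is commutative. The convolution algebra is determined by the Weyl group and a few parameters, so the question of commutativity can be asked for any Coxeter system $(W,S)$ and any $I\subseteq S$ with $W_I$ finite. In terms of the Hecke algebra $\scH$ of $(W,S)$, it concerns the \textit{parabolic Hecke algebra} $\scH^I=\one\scH\one$, where $\one=\sum_{w\in W_I}T_w$. Abramenko, Parkinson and Van Maldeghem \cite{APV} answered the question completely. The purpose of this paper is to give a simpler proof of their result, stated below as Theorem~\ref{thm:list}.

We first recall the earlier work, taking $W$ to be irreducible. For finite $W$, Curtis, Iwahori and Kilmoyer \cite[Theorem~3.1]{CIK} characterised commutativity by the shortest double coset representatives being involutions (see also \cite[\S10.4]{BCN}), and Anderson \cite{And} excluded $|S\setminus I|>1$ for Weyl groups. For affine $W$, commutativity at a special vertex is classical. L\'ecureux \cite{Lec} studied noncommutativity for groups acting on non-affine buildings, using configurations of roots.

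The proof in \cite{APV} is the only proof of the full classification that we know. Most of it concerns noncommutativity. It tabulates more than fifty words and families of words, examines the reduced expressions of each, and compares every remaining Coxeter graph with an entry of the tables. We replace all of this by two arguments.

Suppose first that $W$ is infinite, and write $K=W_I$. Commutativity implies that, for $s\in S$, every $w\in W$ conjugates some element of the finite set $Ks$ into the finite set $K\cup KsK$. By B.~H.~Neumann's covering lemma, $Ks$ then contains an element with finitely many conjugates. It follows quickly that $W$ is affine and that $K$ is the stabiliser of a special vertex. For group algebras the underlying phenomenon is known: Monod \cite[Theorem~A.2]{Mon} shows that in any discrete Gelfand pair the elements with finitely many conjugates form a subgroup of finite index. Our point is that multiplication by a single generator $T_s$ gives the same conclusion for the deformed algebras. Conjugacy classes of $W$ are also used by Marquis and Raum \cite{MR} for the related problem of finding the centre of $\scH$.

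Suppose next that $W$ is finite. A form of Tits' deformation argument reduces noncommutativity to finding an irreducible representation of $W$ with two independent $K$-fixed vectors. We find one in a space of polynomials. In the exceptional types it is enough to know the second smallest degree of $W$. The link used here between invariants and irreducibility comes from the theory of spherical designs \cite{GS,Ban,HP}. For a related character computation in type $D_n$, see \cite[Appendix]{Heg}.

Commutativity of the listed cases is proved by Gelfand's trick, as in \cite{APV}. For finite $W$ this still requires a short inspection of each type, which we carry out in full.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:comm} states the classification and proves one sufficient and two necessary conditions for commutativity, and Section~\ref{sec:proof} deduces the classification from them. The appendix supplies proofs of two known facts about Coxeter groups. Thus the only results that we quote are Neumann's lemma and textbook material.

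\section{Definitions}\label{sec:def}

The facts recalled in this section can be found in \cite{AB,Bou,Hum}.

\subsection{Coxeter groups}\label{sec:cox}

Throughout, $(W,S)$ is an irreducible Coxeter system with $S$ finite, with length function $\ell$ and Coxeter matrix $(m_{st})$. Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and symmetric bilinear form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. The group $W$ acts on $V$ by $sv=v-2B(v,\alpha_s)\alpha_s$, and the vectors $w\alpha_s$ are the \textit{roots}. An invariant subspace which is not orthogonal to $\alpha_s$ contains $\alpha_s$. Since the Coxeter graph is connected, it follows that
\begin{equation}\label{eq:irr}
\text{every proper $W$-invariant subspace of $V$ or $V\otimes\CC$ lies in the radical of $B$.}
\end{equation}

The group $W$ is finite, or \textit{spherical}, exactly when $B$ is positive definite. It is \textit{affine} when $B$ is positive semidefinite and degenerate. An affine group acts faithfully on a Euclidean space, with $S$ acting by the reflections in the walls of a simplex, the \textit{fundamental alcove}. The translations in $W$ form a lattice $\Lambda$ of full rank, and the finite groups $W_{S\setminus\{i\}}$ are the stabilisers of the vertices of this alcove. The node $i$ is \textit{special} if $W=\Lambda\rtimes W_{S\setminus\{i\}}$. Equivalently, a graph automorphism takes $i$ to the extending node $0$; see \cite[V, \S3.10 and VI, \S\S2.2--2.3]{Bou}.

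We fix a \textit{spherical} subset $I\subseteq S$, meaning that $K=W_I$ is finite. A \textit{double coset} is a set $KwK$. An element $d$ is \textit{$I$-reduced} if $\ell(sd)>\ell(d)$ and $\ell(ds)>\ell(d)$ for all $s\in I$. Every double coset contains exactly one such element $d$, which is its shortest element. We have $\ell(kd)=\ell(dk)=\ell(k)+\ell(d)$ for $k\in K$, and every $w\in KdK$ can be written as $kdk'$ with $k,k'\in K$ and $\ell(w)=\ell(k)+\ell(d)+\ell(k')$.

\subsection{Hecke algebras and their specialisations}

Let $\cR=\ZZ[q_s]_{s\in S}$, with one indeterminate for each conjugacy class of generators. The \textit{Hecke algebra} $\scH$ is the $\cR$-algebra with basis $(T_w)_{w\in W}$ and identity $T_1$ in which
\begin{equation}\label{eq:rel}
T_wT_s=\begin{cases}T_{ws}&\text{if $\ell(ws)>\ell(w)$,}\\
q_sT_{ws}+(q_s-1)T_w&\text{if $\ell(ws)<\ell(w)$.}\end{cases}
\end{equation}
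The map $T_w\mapsto T_{w^{-1}}$ is an anti-automorphism, so the mirror image of this rule gives $T_sT_w$. There is an algebra homomorphism $\scH\to\cR$ with $T_s\mapsto q_s$. We write $q_w$ for the image of $T_w$, which is a monomial.

A \textit{positive parameter} is a family $\tau=(\tau_s)_{s\in S}$ of positive real numbers which agree on conjugate generators. Substituting $\tau_s$ for $q_s$ gives the complex algebra $\scH_\tau=\CC\otimes_\cR\scH$. When every $\tau_s$ is $1$, this is the group algebra $\CC W$.

\subsection{Parabolic Hecke algebras}

Put $\one=\sum_{k\in K}T_k$ and $K(q)=\sum_{k\in K}q_k$, and let $\scH^I=\one\scH\one$. For $s\in I$, pairing $k$ with $ks$ in \eqref{eq:rel} gives $\one T_s=q_s\one$, and likewise $T_s\one=q_s\one$. Hence $\one^2=K(q)\one$.

For a double coset $D$ with shortest element $d$, put $b_D=\one T_d\one$. If $w=kdk'\in D$ with lengths adding, then
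\begin{equation}\label{eq:basis}
\one T_w\one=q_kq_{k'}\,b_D.
\end{equation}
By \eqref{eq:rel}, $b_D$ involves only those $T_w$ with $w\in D$. Its image under $T_w\mapsto q_w$ is $K(q)^2q_d$, so it is nonzero in $\scH$ and in $\scH_\tau$ for every positive $\tau$. Therefore the elements $b_D$ form a basis of $\scH^I$, and also of $\one\scH_\tau\one$. In particular, the latter algebra is the specialisation $\scH^I_\tau=\CC\otimes_\cR\scH^I$.

\section{Commutativity of $\scH^I$}\label{sec:comm}

\subsection{Statement of results}

Nodes are numbered as in \cite{Bou}. In types $H_3$ and $H_4$ they are numbered along the path, with the bond labelled $5$ last. The symbol $X_{n,i}$ means that $W$ has type $X_n$ and $I=S\setminus\{i\}$. We leave aside the case $I=S$, where $\scH^I$ has rank one. For $\tau_s\geq1$ the next two results are Theorems~2.1 and~2.2 of \cite{APV}.

\begin{thm}\label{thm:list}
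Let $(W,S)$ be irreducible, let $I\subsetneq S$ be spherical, and let $\tau$ be a positive parameter. Each of the algebras $\scH^I$ and $\scH^I_\tau$ is commutative if and only if $I=S\setminus\{i\}$ for some $i$ and one of the following holds.
\begin{itemize}
\item $W$ is finite, and $(W,I)$ is one of
\begin{gather*}
A_{n,i},\ B_{n,i}\ (1\leq i\leq n),\qquad D_{n,i}\ (i\leq n/2\text{ or }i\geq n-1),\qquad I_2(p)_i\ (i=1,2),\\
E_{6,1},\ E_{6,2},\ E_{6,6},\ E_{7,1},\ E_{7,2},\ E_{7,7},\ E_{8,1},\ E_{8,8},\ F_{4,1},\ F_{4,4},\ H_{3,1},\ H_{3,3},\ H_{4,1}.
\end{gather*}
\item $W$ is affine and $i$ is special.
\end{itemize}
\end{thm}

Note that in types $E$, $F$ and $H$ the list consists of all end nodes other than $E_{8,2}$ and $H_{4,4}$.

\begin{thm}\label{thm:pi}
Under the same hypotheses, each of $\scH^I$ and $\scH^I_\tau$ is commutative if and only if some automorphism $\pi$ of the Coxeter graph satisfies
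\begin{equation}\label{eq:pi}
\pi(I)=I,\qquad q_{\pi(s)}=q_s\ \text{ for all $s\in S$},\qquad \pi(d)=d^{-1}\ \text{ for all $I$-reduced $d$}.
\end{equation}
\end{thm}

Given that $\pi(I)=I$, the last condition is equivalent to $\pi(D)=D^{-1}$ for every double coset $D$, because $\pi$ and inversion preserve length.

\subsection{Initial observations}

The sufficient condition is Gelfand's trick, in the form used in \cite[\S2.2]{APV}.

\begin{lemma}\label{lem:gelfand}
If some $\pi$ satisfies \eqref{eq:pi}, then $\scH^I$ is commutative.
\end{lemma}

\begin{proof}
The map $T_w\mapsto T_{\pi(w)^{-1}}$ is an $\cR$-linear anti-automorphism of $\scH$ which fixes every $b_D$. So the identity map of $\scH^I$ reverses products.
\end{proof}

The first necessary condition compares the supports of two products, as does the test in \cite[\S2.2]{APV}. Taking one factor to be a generator gives a statement about multiplication in $W$ alone, with no reference to reduced words or the Bruhat order.

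\begin{lemma}\label{lem:support}
Suppose that $\scH^I_\tau$ is commutative for some positive $\tau$. Then
\[
sw\in Kw\,(K\cup KsK)\qquad\text{for all $s\in S$ and $w\in W$.}
\]
\end{lemma}

\begin{proof}
Let $d$ be the shortest element of $D=KwK$. The elements $\one T_s\one$ and $b_D$ commute. Cancelling the factor $K(\tau)$ gives $\one T_s\one T_d\one=\one T_d\one T_s\one$, that is,
\[
\sum_{x\in Kd}\one T_sT_x\one=\sum_{x\in dK}\one T_xT_s\one .
\]
Now $T_sT_x$ is a positive multiple of $T_{sx}$ plus a multiple of $T_x$, and by \eqref{eq:basis} the second term contributes only to $b_D$. Thus, for a double coset $E\neq D$, the element $b_E$ occurs on the left exactly when $E$ meets $sKd$. Similarly it occurs on the right exactly when $E$ meets $dKs$. The double coset $E=KswK$ meets $sKd$. Hence either $E=KwK$ or $E\subseteq KdKsK=KwKsK$.
\end{proof}

The second necessary condition is a standard consequence of Tits' deformation theorem (compare \cite{CIK}). It has the following direct proof.

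\begin{lemma}\label{lem:deform}
Suppose that $W$ is finite and that $\scH^I_\tau$ is commutative for some positive $\tau$. Then the $K$-fixed subspace $M^K$ of every irreducible $\CC W$-module $M$ has dimension at most $1$.
\end{lemma}

\begin{proof}
Give $\scH_\tau$ the Hermitian inner product for which the $T_w$ are orthogonal and $\|T_w\|^2$ is the value of $q_w$ at $\tau$. Left multiplication by $T_s$ is self-adjoint, as one sees on each plane $\CC T_w+\CC T_{sw}$. So $T_w$ has adjoint $T_{w^{-1}}$, and $\scH^I_\tau$ acts faithfully on $\scH_\tau$ as a commutative algebra closed under adjoints. It is therefore isomorphic to $\CC^N$, where $N$ is the number of double cosets.

Choose $a=\sum c_Db_D$, with $c_D\in\CC$, whose coordinates in $\CC^N$ are distinct and nonzero. Then $a,a^2,\ldots,a^N$ is a basis of $\scH^I_\tau$. Now read the same sum $\sum c_Db_D$ in the generic algebra $\CC\otimes_\ZZ\scH^I$. The determinant of its first $N$ powers with respect to the $b_D$ is a polynomial in the $q_s$, and is nonzero at $\tau$. So these commuting powers form a basis after extending scalars to the field of rational functions in the $q_s$. Hence $\scH^I$ is commutative.

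Setting every $q_s=1$, we find that $e\,\CC W e$ is commutative, where $e=|K|^{-1}\sum_{k\in K}k$. Since $\CC W$ maps onto $\operatorname{End}(M)$, this algebra maps onto $\operatorname{End}(eM)=\operatorname{End}(M^K)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:list}}\label{sec:proof}

If $\scH^I$ is commutative then so is every $\scH^I_\tau$. It is therefore enough to show that $\scH^I$ is commutative in the listed cases (Claims~1 and~2), and that commutativity of $\scH^I_\tau$ for one positive $\tau$ puts $(W,I)$ on the list (Claims~3 and~4).

\bigskip
\noindent\textbf{Claim 1:} \textit{In the listed spherical cases, $\scH^I$ is commutative.}

\begin{proof}
By Proposition~\ref{prop:inv} every double coset is its own inverse, so Lemma~\ref{lem:gelfand} applies with $\pi=\mathrm{id}$.
\end{proof}

\noindent\textbf{Claim 2:} \textit{If $W$ is affine and $I=S\setminus\{i\}$ with $i$ special, then $\scH^I$ is commutative.}

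\begin{proof}
We use the same automorphism as \cite{APV}. Take the vertex fixed by $K$ as origin, and let $w_0$ be the longest element of $K$. The linear isometry $-w_0$ normalises $W=\Lambda\rtimes K$, and so permutes the alcoves. It preserves the fundamental chamber of $K$, in which the fundamental alcove is the only alcove having the origin as a vertex. So it preserves that alcove, and conjugation by $-w_0$ is a graph automorphism $\pi$ fixing $i$.

For $s\in I$ we have $\pi(s)=w_0sw_0$. Thus $q_{\pi(s)}=q_s$ for all $s\in S$. Every double coset contains a translation $t$, and $\pi(t)=w_0t^{-1}w_0\in Kt^{-1}K$. Hence Lemma~\ref{lem:gelfand} applies.
\end{proof}

\noindent\textbf{Claim 3:} \textit{If $W$ is finite and $\scH^I_\tau$ is commutative, then $(W,I)$ is listed.}

\begin{proof}
In each unlisted case we find an irreducible module $M$ with $\dim M^K\geq2$, contrary to Lemma~\ref{lem:deform}. The module $V\otimes\CC$ is irreducible by \eqref{eq:irr}, and its $K$-fixed subspace has dimension $|S\setminus I|$. So we may assume that $I=S\setminus\{i\}$.

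\smallskip
\textit{Case 1: $D_{n,i}$ with $n/2<i<n-1$.} Here $W$ acts on $x_1,\ldots,x_n$ by permutations and even sign changes, and $K=\operatorname{Sym}(i)\times W(D_{n-i})$. Let $M$ be the span of the squarefree monomials of degree $m=n-i$. Since $m\neq n/2$, no two of these monomials involve complementary sets of variables, so they afford distinct characters of the group of even sign changes. They are permuted transitively by $\operatorname{Sym}(n)$, and so $M$ is irreducible. The group $K$ fixes $x_{i+1}\cdots x_n$. It also fixes the $m$th elementary symmetric polynomial in $x_1,\ldots,x_i$, which is nonzero because $m<i$.

\smallskip
\textit{Case 2: types $E$, $F$ and $H$.} Let $P_d$ be the space of complex-valued homogeneous polynomials of degree $d$ on $V$. By Chevalley's theorem the $W$-invariant polynomials are generated by $|v|^2=B(v,v)$ and homogeneous invariants of degree at least $\delta$, where
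\[
\delta=5,\ 6,\ 8,\ 6,\ 6,\ 12\qquad\text{for}\qquad E_6,\ E_7,\ E_8,\ F_4,\ H_3,\ H_4
\]
respectively \cite[\S3.7]{Hum}. Let $L=W_{S\setminus\{j\}}$ for any node $j$, and let $\rho\neq0$ be a vector fixed by $L$. We assert that
\begin{equation}\label{eq:compare}
\dim P_d^K\leq\dim P_d^L\qquad\text{whenever $2d<\delta$.}
\end{equation}
Indeed, let $M$ be an irreducible summand of $P_d$ and let $0\neq f\in M$. The polynomial $\sum_{w\in W}|f(wv)|^2$ is a nonzero invariant of degree $2d$, and so is a nonzero multiple of $|v|^{2d}$. Hence some $W$-translate of $f$ does not vanish at $\rho$, and neither does its average over $L$. So $\dim M^L\geq1\geq\dim M^K$, by Lemma~\ref{lem:deform}. Summing over the summands gives \eqref{eq:compare}.

These dimensions are read off from the decomposition $V=\RR\rho\oplus\rho^\perp$. On $\rho^\perp$ the group $L$ has no nonzero linear invariant, and it has $c$ independent quadratic invariants, where $c$ is the number of components of its graph. If it has $c'$ independent cubic invariants there, then
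\[
\dim P_2^L=1+c,\qquad \dim P_3^L=1+c+c'.
\]
The same formulae apply to $K$. Taking $d=2$ and $j$ an end node in \eqref{eq:compare}, we see that the graph of $K$ is connected. So $i$ is an end node.

It remains to exclude $E_{8,2}$ and $H_{4,4}$, where we may take $d=3$. Choose $L$ of type $E_7$ or $H_3$. It contains an element acting as $-1$ on $\rho^\perp$, so $\dim P_3^L=2$. But $K$ has type $A_7$ or $A_3$ and has the cubic invariant $\sum x_a^3$. So $\dim P_3^K\geq3$, contradicting \eqref{eq:compare}.
\end{proof}

\noindent\textbf{Claim 4:} \textit{If $W$ is infinite and $\scH^I_\tau$ is commutative, then $W$ is affine and $I=S\setminus\{i\}$ with $i$ special.}

\begin{proof}
We use Neumann's lemma \cite[\S4]{Neu}: if a group is the union of finitely many cosets of subgroups, then one of these subgroups has finite index.

Let $Z$ be the normal subgroup of $W$ consisting of the elements with finitely many conjugates. Fix $s\in S$. By Lemma~\ref{lem:support}, the finitely many sets
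\[
\{w\in W\mid w^{-1}gw=f\},\qquad g\in Ks,\quad f\in K\cup KsK,
\]
cover $W$. Each is empty or is a coset of the centraliser of $g$. So some $g\in Ks$ has a centraliser of finite index, which means that $g\in Z$. Thus the subgroup $KZ$ contains every $s\in S$, and
\[
W=KZ.
\]

In particular $Z$ has finite index in $W$, and so is finitely generated. Its centre is the intersection of $Z$ with the centralisers of finitely many generators of $Z$. This centre is therefore an abelian normal subgroup of finite index in $W$, and $W$ is affine by Lemma~\ref{lem:va}.

An element of $Z$ commutes with a subgroup of finite index in $\Lambda$, so its linear part is trivial. Hence $Z\subseteq\Lambda$ and $W=K\Lambda$. Choose $i\in S\setminus I$. The finite group $W_{S\setminus\{i\}}$ contains $K$ and meets $\Lambda$ trivially, so it equals $K$. Thus $I=S\setminus\{i\}$ and $i$ is special.
\end{proof}

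This proves Theorem~\ref{thm:list}. Theorem~\ref{thm:pi} follows from it and Lemma~\ref{lem:gelfand}, since Claims~1 and~2 provide an automorphism $\pi$ in every listed case.

\appendix
\section{Appendix}

We prove the two known facts used in Claims~4 and~1.

\subsection{Virtually abelian Coxeter groups}

The following characterisation of affine groups is standard (see \cite{Har} for a stronger result), and it is taken as their definition in \cite{APV}.

\begin{lemma}\label{lem:va}
If the irreducible Coxeter group $W$ has an abelian normal subgroup $A$ of finite index, then $B$ is positive semidefinite.
\end{lemma}

\begin{proof}
This is clear if $|S|\leq2$, so let $|S|\geq3$. Suppose that $|B(\alpha,\beta)|>1$ for two roots $\alpha,\beta$. They span a nondegenerate plane $P$. The product of their reflections is trivial on $P^\perp$, and on $P$ it has determinant $1$ and trace $4B(\alpha,\beta)^2-2>2$. So it has a power $h\in A$ whose eigenspaces are $P^\perp$ and two isotropic lines spanning $P$.

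Let $\xi$ span one of these lines, and let $t\in S$. Since $h$ commutes with $tht$, it preserves the eigenspace $\RR t\xi$ of $tht$. Hence $t\xi$ lies in $P$ or in $P^\perp$. In the second case $0=B(t\xi,\xi)=-2B(\xi,\alpha_t)^2$, which gives $t\xi=\xi\in P$. So $P$ is $W$-invariant, contrary to \eqref{eq:irr}.

Thus $|B(\alpha,\alpha_t)|\leq1$ for all roots $\alpha$ and all $t\in S$. The roots therefore form a bounded spanning subset of $U=V/\operatorname{rad}B$. So the image of $W$ in $\mathrm{GL}(U)$ has compact closure, and preserves an inner product $(\cdot,\cdot)$. Each $t\in S$ is an orthogonal reflection for this inner product, whence $B(v,\alpha_t)=(v,\alpha_t)/(\alpha_t,\alpha_t)$. By the symmetry of $B$, the numbers $(\alpha_t,\alpha_t)$ agree on adjacent nodes, and hence on all nodes. So on $U$ the form $B$ is a positive multiple of $(\cdot,\cdot)$.
\end{proof}

\subsection{Involutions}

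\begin{prop}\label{prop:inv}
In the spherical cases listed in Theorem~\ref{thm:list}, every double coset is its own inverse. Equivalently, $d^2=1$ for every $I$-reduced element $d$.
\end{prop}

\begin{proof}
Realise $W$ as a Euclidean reflection group, choose a vector $\lambda$ with stabiliser $K$, and put $X=W\lambda$. For the assertion about double cosets we may replace $K$ by a conjugate. The double coset $KwK$ corresponds to the $K$-orbit of $w\lambda$, and it is its own inverse exactly when some element of $W$ swaps $\lambda$ and $w\lambda$. We use three remarks.
\begin{enumerate}
\item[(a)] If $x,y\in X$ and $x-y$ is a root, then the reflection in this root swaps $x$ and $y$. If $-1\in W$, then $x,y$ can be swapped whenever $x,-y$ can.
\item[(b)] Replacing $w$ by $w^{-1}$ preserves the \textit{height} $\langle\lambda,w\lambda\rangle$ and the size $|KwK|/|K|$ of the orbit $Kw\lambda$. So an orbit determined by its height and size gives a self-inverse double coset.
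\item[(c)] If $i\in J\subseteq S$, then the $(I\cap J)$-reduced elements of $W_J$ are $I$-reduced in $W$. So the assertion passes from $(W,I)$ to $(W_J,I\cap J)$.
\end{enumerate}
By (c), the case $E_{8,1}$ implies $E_{7,1}$ and $E_{6,1}$, and $E_{7,2}$ implies $E_{6,2}$. Up to symmetries of the Coxeter graph, the following cases remain. Exponents inside vectors indicate repeated entries.

\smallskip
\textit{Types $A$, $B$ and $D$.} Take $\lambda=(1^i,0,\ldots,0)$, where in type $D_n$ we may assume that $i\leq n/2$ or $i=n$. Let $x,y\in X$. Match the positions $a$ where only $x$ is nonzero with the positions $b$ where only $y$ is nonzero, and for each matched pair apply the reflection in $x_ae_a-y_be_b$. Then change sign in every position where $x$ and $y$ have opposite nonzero entries. This swaps $x$ and $y$.

In type $A$ no signs are involved. In type $D$ we need the number of sign changes in the last step to be even. This is automatic if $i=n$. If $i\leq n/2$ and the number is odd, then the supports of $x$ and $y$ meet. So both vectors vanish in some position, and we change sign there too.

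\smallskip
\textit{Type $F_{4,1}$.} Here $X=\{\pm e_a\pm e_b\mid a\neq b\}$ and $W\supseteq W(B_4)$, so the case $B_{4,2}$ provides the swaps.

\smallskip
\textit{Types $I_2(p)$, $H_{3,1}$ and $H_{3,3}$.} Here $X$ is the vertex set of a regular polygon, icosahedron or dodecahedron. The $K$-orbits are the layers of constant height, which for the two solids have sizes $1,5,5,1$ and $1,3,6,6,3,1$. So (b) applies.

\smallskip
\textit{Type $H_{4,1}$.} The roots form a group $\Gamma$ of $120$ unit quaternions, and the reflection in $a\in\Gamma$ is $z\mapsto-a\bar za$ \cite[\S2.13]{Hum}. The maps $z\mapsto azb$ and $z\mapsto a\bar zb$ with $a,b\in\Gamma$ form a group which contains $W$ and has order at most $120^2=|W|$. So this group is $W$. The stabiliser of a root is a parabolic subgroup of order $120$, and hence of type $H_3$. We may thus take $X=\Gamma$, and $z\mapsto x\bar zy$ swaps $x$ and $y$.

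\smallskip
In the four remaining cases $-1\in W$. We scale the roots to have squared length $2$. The root lattice $Q$ is then even, and its vectors of squared length $2$ are the roots.

\smallskip
\textit{Type $E_{7,7}$.} Take the fundamental weight $\lambda$, for which $|\lambda|^2=3/2$. For $x,y\in X$ we have $x\pm y\in Q$ and $|x-y|^2+|x+y|^2=6$. So one of $x\pm y$ is zero or a root, and (a) applies.

\smallskip
\textit{Type $E_{8,8}$.} Here $X$ is the root system, and (a) deals with pairs which are not orthogonal. The roots orthogonal to $\lambda$ form the $E_7$ root system of $K$. This is a single $K$-orbit, so (b) applies to it.

\smallskip
\textit{Type $E_{8,1}$.} The lattice $Q$ consists of the vectors in $\ZZ^8\cup(\ZZ+\frac12)^8$ with even coordinate sum. We have $\lambda=2e_8$, and $K=W(D_7)$ acts on the first seven coordinates. A vector $y\in X$ lies in $Q$ and has $|y|^2=4$, so up to order and signs it is
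\[
(2,0^7),\qquad(1^4,0^4)\qquad\text{or}\qquad\tfrac12(3,1^7).
\]
Its $K$-orbit is determined by this shape and by $y_8$. Indeed, in the first two shapes one of the first seven entries is zero, so $K$ can make any sign change among them. In the third shape, changing an odd number of signs takes $y$ out of $Q$. So the height $2y_8$ determines the orbit unless $y_8=0$, where the two possible orbits have sizes $14$ and $2^4\binom74=560$. Now use (b).

\smallskip
\textit{Type $E_{7,2}$.} Realise the roots in the hyperplane $\sum x_a=0$ of $\RR^8$, as the permutations of $(1,-1,0^6)$ and of $\frac12(1^4,(-1)^4)$. Let $\lambda=((-1)^7,7)$. The roots orthogonal to $\lambda$ form a system of type $A_6$, so we may take $K=\operatorname{Sym}(7)$, the stabiliser of $\lambda$.

The inner products of $\lambda$ with roots are divisible by $4$, so $X\subseteq\lambda+4Q$. Hence the entries of $y\in X$ are integers, all congruent to $1$ or all congruent to $-1$ modulo $4$. Their sum is $0$ and the sum of their squares is $56$. Up to order this leaves
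\[
\pm(-7,1^7)\qquad\text{and}\qquad\pm(5,(-3)^3,1^4).
\]
So the height $8y_8$ determines the $K$-orbit unless $y_8=\pm1$. For each of these two values, the two possible orbits have sizes $7$ and $7!/(3!\,3!)=140$. Again (b) applies.
\end{proof}

\end{document}
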